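# Mapping degrees of Gromov–Thurston manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed hyperbolic manifold of dimension $n\geq 4$, and let $M_d$ be its $d$-fold cyclic cover branched along a totally geodesic submanifold which bounds in a totally geodesic hypersurface. We assume that this hypersurface has a sufficiently wide collar, the required width being independent of $d$. We prove that every map $f$ from $M_d$ to a closed hyperbolic $n$-manifold $N$ satisfies $|\deg f|\cdot\mathrm{vol}(N)\leq d\cdot\mathrm{vol}(M)$, and we characterize the case of equality. It follows that every map $M_d\to M_e$ has degree at most $d/e$, that the $M_d$ have pairwise distinct homotopy types, and that none of them is hyperbolic for $d\geq 2$. When $M$ is a double, we determine all the sets of mapping degrees between these manifolds.

## Introduction

Given closed oriented manifolds $X,Y$ of the same dimension, a classical problem is to determine the set $D(X,Y)$ of degrees of maps $X\to Y$. For negatively curved targets, the basic tool is Gromov's inequality $|\deg f|\cdot\|Y\|\leq\|X\|$ between simplicial volumes [Gr]. For closed hyperbolic manifolds of dimension at least three, Gromov and Thurston proved that

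$$|\deg f|\cdot \mathrm{vol}(Y)\leq \mathrm{vol}(X),\tag{1}$$

with equality only if $f$ is homotopic to a Riemannian covering [Th, Chapter 6].

This paper concerns the cyclic branched covers introduced in [GT], which are among the main examples of negatively curved manifolds that are not locally symmetric. Their simplicial volumes are not known.

Fix $n\geq4$ and a closed connected oriented hyperbolic $(n-1)$-manifold $H$. Suppose that

$$H=V\cup V',$$

where $V,V'$ are non-empty compact submanifolds meeting along their common totally geodesic boundary $\Sigma$. Let $M$ be a closed connected oriented hyperbolic $n$-manifold containing $H$ as an embedded totally geodesic hypersurface. We say that $H$ has a *collar of width $w$* if the normal exponential map is injective on $H\times(-w,w)$.

Cutting $M$ along $V$ and gluing $d$ copies cyclically gives the *Gromov–Thurston manifold* $M_d$, together with a covering $\pi_d\colon M_d\to M$ of degree $d$ branched along $\Sigma$.

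**Theorem 1.** *There exists $w_0$, depending only on $(H,V)$, with the following property. Suppose that $H$ has a collar of width $w_0$ in $M$. Then, for every $d\geq1$, every closed connected oriented hyperbolic $n$-manifold $N$ and every map $f\colon M_d\to N$,*

$$|\deg f|\cdot\mathrm{vol}(N)\leq d\cdot\mathrm{vol}(M).$$

*Equality holds if and only if $f$ is homotopic to $q\circ\pi_d$ for a Riemannian covering $q\colon M\to N$.*

We call $M$ *wide* if it satisfies this hypothesis. Wide manifolds exist in every dimension $n\geq4$ (Subsection 5.3).

Since $\|M_d\|\geq d\|M\|$, the bound is at least as strong as the one given by the simplicial volume. It is false for $n=3$. In that dimension $M_d$ is hyperbolic by geometrization, and its volume exceeds $d\cdot\mathrm{vol}(M)$ for $d\geq 2$.

### Maps between branched covers

**Corollary 2.** *If $M$ is wide, then every map $f\colon M_d\to M_e$ satisfies $|\deg f|\leq d/e$. In particular, the manifolds $M_d$, $d\geq1$, are pairwise not homotopy equivalent.*

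This bound is attained whenever $e$ divides $d$. In the presence of a mirror, it is the only restriction.

**Theorem 3.** *Suppose that $M$ is wide and is the double of a connected hyperbolic manifold $W$ with geodesic boundary, with $H$ a component of $\partial W$. Then, for all $d,e\geq1$,*

$$D(M_d,M_e)=\{k\in\mathbb Z : |k|\leq d/e\}.$$

In even dimensions, the Euler characteristic already distinguishes the homotopy types of the $M_d$. In odd dimensions it gives no information. Sisto and Viaggi have developed criteria, based on algebraic Dehn filling, for distinguishing Gromov–Thurston manifolds [SV]. We are not aware of an earlier computation of their sets of mapping degrees.

### Hyperbolic structures on branched covers

Gromov and Thurston showed that, for fixed $M$, only finitely many $M_d$ can be hyperbolic [GT]. For their symmetric examples, Mostow rigidity excludes every $d\geq 2$ (see also [FP]). Hamenstädt and Jäckel obtained restrictions which require neither a symmetry nor a collar, but which do not cover all degrees [HJ]. Theorem 1 treats all degrees at once, with no symmetry assumption.

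**Corollary 4.** *If $M$ is wide and $d\geq2$, then $M_d$ is not homotopy equivalent to a closed hyperbolic manifold.*

All these results use the collar hypothesis, and our constant $w_0$ is not effective. We do not settle these questions for narrow collars, or for branch loci which do not bound in a totally geodesic hypersurface.

### Plan of the paper

The proof is an induction on $d$. Section 1 explains when a sheet can be removed from a map. In Section 2 we apply the barycentre method of Besson, Courtois and Gallot [BCG] separately on each sheet. The resulting Jacobian is at most one, apart from an error of bounded size on each sheet. Hence a map violating Theorem 1 is almost isometric somewhere deep inside the collars of some sheet.

In Section 3 we use Liouville's theorem to control the holonomy of almost conformal maps. In Section 4 we combine this with the Margulis lemma to show that the sheet can be removed, and we prove Theorem 1. Section 5 contains the applications.

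The barycentre method has been applied to manifolds with geodesic boundary by Storm [St]. The rigidity used here is related in spirit to the local rigidity theorem of Kerckhoff and Storm [KS]. Neither result is needed below.

## 1. Sheets of branched covers

### 1.1. The construction

Let $C$ be the result of cutting $M$ along $H$. It is a compact, possibly disconnected, hyperbolic manifold with geodesic boundary $H_+\sqcup H_-$, and $\mathrm{vol}(C)=\mathrm{vol}(M)$. We identify both boundary components with $H$.

The manifold $M_d$ is the union of copies $C_i$ of $C$, $i\in\mathbb Z/d$, called *sheets*. They are glued by the identity as follows:

- $V'\subset H_+\subset C_i$ is glued to $V'\subset H_-\subset C_i$;
- $V\subset H_+\subset C_i$ is glued to $V\subset H_-\subset C_{i+1}$.

We denote the latter copy of $V$ by $V_i$. Distinct $V_i$ meet exactly along $\Sigma$.

Fix a smooth triangulation of $H$ having $V$ and $V'$ as subcomplexes. For a map $f\colon C\to N$, we denote by $f_\pm\colon H\to N$ its restrictions to $H_\pm$. If $f$ is the restriction to a sheet of a map defined on $M_d$, then $f_+=f_-$ on $V'$.

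**Definition 1.1.** A sheet is *removable* for $f\colon M_d\to N$ if the corresponding maps $f_+$ and $f_-$ are homotopic relative to $V'$.

**Lemma 1.2.** *Let $d\geq2$, and let $C_i$ be removable for $f$. After a homotopy of $f$, the sheet $C_i$ defines a map $f''\colon M\to N$, the other sheets define a map $f'\colon M_{d-1}\to N$, and*

$$\deg f=\deg f'+\deg f''.$$

*Proof.* The restrictions of $f$ to $V_{i-1}$ and $V_i$ are homotopic relative to $\Sigma$. By the homotopy extension property we may assume that they coincide.

Then $f$ descends to the space obtained from $C_i$ by gluing its two boundary components, which is $M$. It also descends to the space obtained from the other sheets by identifying $V_{i-1}$ with $V_i$, which is $M_{d-1}$. The fundamental cycle of each of these manifolds is the sum of the fundamental chains of its sheets, so the degrees add. ∎

### 1.2. The standard representation

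Identify $\widetilde H$ with a hyperplane of $\mathbb H^n$. Set $\Pi=\pi_1(H)$, and let $\iota\colon\Pi\to\mathrm{Isom}(\mathbb H^n)$ be the extension of the deck action which preserves both sides of $\widetilde H$.

**Lemma 1.3.** *Let $Z\subset\widetilde H$ be a component of the preimage of $V$ or of $V'$. Its stabilizer $\Pi_Z$ is non-elementary, with limit set $\partial_\infty Z$. An isometry of $\mathbb H^n$ fixing $\partial_\infty Z$ pointwise is either the identity or the reflection in $\widetilde H$.*

*Proof.* The set $Z$ is convex with non-empty geodesic boundary, and $\Pi_Z$ acts cocompactly on it. Thus the limit set is $\partial_\infty Z$, and $Z$ is not a half-space. So $\partial Z$ contains two disjoint $(n-2)$-planes, and in particular $\Pi_Z$ is non-elementary.

An isometry fixing the ideal boundaries of these planes pointwise fixes both planes. Hence it fixes their span, which is $\widetilde H$. ∎

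## 2. Barycentre maps

### 2.1. The Jacobian estimate

We recall the construction of [BCG] in the form we need. For $z\in\mathbb H^n$, let $\nu_z$ be the visual probability measure on $\partial\mathbb H^n$. For $\theta\in\partial\mathbb H^n$, let $B_\theta$ be a Busemann function.

Take a countable family of points $z_a\in\mathbb H^n$, $a\in A$, and a smooth map $\psi$ from a Riemannian $n$-manifold to the unit sphere of $\ell^2(A)$. The probability measure

$$m_x=\sum_a\psi_a(x)^2\,\nu_{z_a}$$

is absolutely continuous. Therefore the equation

$$G(x,y):=\int \nabla B_\theta(y)\,dm_x(\theta)=0\tag{2}$$

has a unique solution $y=F(x)$. We call $F$ the *barycentre map*. Its construction commutes with isometries of the target.

We have $\nabla_yG=I-Q$, where

$$Q=\int dB_\theta\otimes dB_\theta\,dm_x$$

is positive definite of trace one. Thus $I-Q$ is invertible and $F$ is smooth. Differentiating (2) and applying the Cauchy–Schwarz inequality gives

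$$|\langle (I-Q)\,dF(u),v\rangle|\leq 2\,\|d\psi(u)\|\,\langle Qv,v\rangle^{1/2}.$$

Put $L=Q^{-1/2}(I-Q)\,dF$, and let $|\cdot|$ denote the Hilbert–Schmidt norm. Then

$$|L|\leq2|d\psi|,\qquad \mathrm{Jac}\,F=\frac{(\det Q)^{1/2}}{\det(I-Q)}\,\det L.\tag{3}$$

By [BCG, Appendice B], for $n\geq 3$ every positive definite $Q$ of trace one satisfies

$$\frac{(\det Q)^{1/2}}{\det(I-Q)}\leq\Big(\frac{\sqrt n}{n-1}\Big)^n,\tag{4}$$

with equality only for $Q=I/n$. Since $|\det L|\leq(|L|/\sqrt n)^n$, we obtain

$$|\mathrm{Jac}\,F|\leq\Big(\frac{2|d\psi|}{n-1}\Big)^n.\tag{5}$$

**Lemma 2.1.** *Consider a sequence of barycentre maps, and of points at which $2|d\psi|\leq n-1$ and $\mathrm{Jac}\,F\to1$. Then $Q\to I/n$ and $dF^{\,T}dF\to I$ at these points.*

*Proof.* If $\lambda$ is the largest eigenvalue of $Q$, the left side of (4) is at most $(1-\lambda)^{(n-3)/2}\lambda^{1-n}$. Since $n\geq4$, it extends continuously by zero to the singular positive semidefinite matrices of trace one. By compactness, asymptotic equality in (4) forces $Q\to I/n$.

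Asymptotic equality in the arithmetic–geometric mean inequality forces $L^TL\to\frac{(n-1)^2}{n}I$. The conclusion follows from $dF=(I-Q)^{-1}Q^{1/2}L$. ∎

### 2.2. Orbit weights

Let $\Gamma<\mathrm{Isom}(\mathbb H^n)$ be the fundamental group of a component of $C$, and let $A=\Gamma p$ be an orbit.

Since this component has non-empty geodesic boundary, some ball in $\partial\mathbb H^n$ has pairwise disjoint $\Gamma$-translates. In the visual metric based at $p$, the derivative of $\gamma\in\Gamma$ is everywhere at least $e^{-d(p,\gamma p)}$. Adding the volumes of the translates gives $\sum_\gamma e^{-(n-1)d(p,\gamma p)}<\infty$.

We may therefore define, for $x\in\mathbb H^n$ and $a\in A$,

$$u_a(x)=\big(\cosh d(x,a)\big)^{-(n-1)/2},\qquad \psi(x)=\frac{u(x)}{\|u(x)\|}\in\ell^2(A).$$

We call $\psi$ a system of *orbit weights*. We have $|du_a|\leq\frac{n-1}2u_a$, and hence $2|d\psi|\leq n-1$. By (5), every barycentre map with orbit weights has Jacobian at most one.

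**Lemma 2.2.** *There is $r_n\in(0,1)$ such that the following holds for each $0<r\leq r_n$. Let $F_j$ be barycentre maps with orbit weights, for arbitrary groups as above and arbitrary points $z_a$. Suppose that*

$$\int_{B(x_j,r)}(1-\mathrm{Jac}\,F_j)\to0.$$

*Then there are isometries $T_j$ such that the $C^2$-distance between $T_j F_j$ and the identity on $B(x_j,r/2)$ tends to zero.*

*Proof.* The function $\cosh d(\cdot,a)$ is linear in the hyperboloid model. Hence each covariant derivative of $u_a$ is bounded by a constant times $u_a$. The derivatives of $\nabla B_\theta$ are also uniformly bounded. Thus the derivatives of $G$ up to order three are bounded in terms of $n$ alone.

Choose $x_j'\in B(x_j,r)$ with $\mathrm{Jac}\,F_j(x'_j)\to1$. By Lemma 2.1, we eventually have $\|(I-Q)^{-1}\|\leq2$ at $(x'_j,F_j(x_j'))$. If $r_n$ is small enough, the implicit function theorem and the uniqueness in (2) give uniform bounds on the first three derivatives of $F_j$ on $B(x'_j,2r_n)\supset B(x_j,r)$.

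The non-negative functions $1-\mathrm{Jac}\,F_j$ are then equicontinuous, so they tend to zero uniformly. Normalize the source and the target by isometries. Every subsequence has a further subsequence converging in $C^2$. By Lemma 2.1 the limit is a local isometry, hence the restriction of an isometry of $\mathbb H^n$. ∎

### 2.3. The barycentre map of a sheet

Assume from now on that $H$ has a collar of width $w\geq3$. Let $U\subset C$ be the union of the two collars $H_\pm\times[0,1]$. Its volume depends only on $H$.

**Proposition 2.3.** *There is a constant $K$, depending only on the triangulated manifold $H$, with the following property. To each map $f\colon C\to N$ one can associate a piecewise smooth map $F\colon C\to N$, and a homotopy from $f$ to $F$, such that:*

1. *on each simplex of $\partial C$, the map $F$ and the homotopy depend only on the restriction of $f$ to that simplex;*
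2. *$|\mathrm{Jac}\,F|\leq K$ on $U$;*
3. *outside $U$, the lift of $F$ is a barycentre map with orbit weights.*

*Proof.* Work on the universal cover $\widetilde C\subset\mathbb H^n$ of a component of $C$, and choose a lift $\tilde f$. Let $\psi$ be the orbit weights of an orbit $A\subset\widetilde C$. Let $A'$ be the vertex set of the lifted triangulation of $\partial\widetilde C$.

For $y\in\partial\widetilde C$, let $\beta(y)\in\ell^2(A')$ be the vector of barycentric coordinates of $y$, normalized to have length one. On the preimage of $U$, set

$$\Psi(y,t)=\Big(\cos\frac{\pi t}2\,\beta(y),\ \sin\frac{\pi t}2\,\psi(y,t)\Big)\in\ell^2(A')\oplus\ell^2(A).$$

Elsewhere, set $\Psi=(0,\psi)$. This map has unit norm, and it is equivariant, continuous and piecewise smooth. Moreover, $|d\Psi|$ is bounded in terms of the triangulated manifold $H$.

Take the barycentre map defined by $\Psi$ and by the points $z_a=\tilde f(a)$, $a\in A'\sqcup A$. It has the same equivariance as $\tilde f$. Therefore it descends to a map $F$, and the geodesic homotopy from $\tilde f$ descends as well.

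On a boundary simplex, only the vertices of that simplex have non-zero weight. This proves the first assertion. The second follows from (5), and the third holds by construction. ∎

Given $f\colon M_d\to N$, apply the proposition on every sheet. By the first assertion, the maps and the homotopies glue. Therefore

$$\deg f\cdot\mathrm{vol}(N)=\sum_{i\in\mathbb Z/d}\int_{C_i}\mathrm{Jac}\,F.\tag{6}$$

## 3. Holonomy of almost conformal maps

Set $m=n-1\geq3$, and identify $\mathrm{Isom}(\mathbb H^n)$ with the Möbius group of $S^m$. Following the normal rays on one side of $\widetilde H$ gives a conformal, $\iota$-equivariant map $\varphi_0$ from $\widetilde H$ onto a hemisphere. The *dilatation* of a local diffeomorphism is the supremum of the ratio between the largest and the smallest singular value of its differential.

### 3.1. Compactness

We use the following standard fact. Let $\varphi_j$ be $K_j$-quasiconformal embeddings of a ball into $S^m$, with $K_j\to1$. Suppose that the images of three points converge to three distinct points. Then a subsequence converges locally uniformly to a $1$-quasiconformal embedding [Va, §§19–21, 37]. Since $m\geq3$, the limit is the restriction of a Möbius transformation [Ge].

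**Lemma 3.1.** *Let $\Omega\subset\mathbb R^m$ be a domain, and let $\varphi_j\colon\Omega\to S^m$ be $C^1$ local diffeomorphisms whose dilatations tend to one on compact sets. Suppose that each point has a neighbourhood on which $\varphi_j$ is injective for all large $j$. Then, along a subsequence, there are Möbius transformations $T_j$ such that $T_j\varphi_j$ converges locally uniformly to a Möbius map.*

*Proof.* Cover $\Omega$ by countably many relatively compact balls on which the maps are eventually injective. Choose $T_j$ so as to normalize the images of three points in the first ball. The fact above gives a Möbius limit on that ball.

This limit is injective. Hence the three-point condition holds on every ball meeting the first one, and the two Möbius limits agree on the overlap. Connectedness and a diagonal argument complete the proof. ∎

### 3.2. Convergence of the holonomy

**Proposition 3.2.** *Let $\rho_j\colon\Pi\to\mathrm{Isom}(\mathbb H^n)$ be representations. Suppose that there are $\rho_j$-equivariant $C^1$ local diffeomorphisms $\varphi_j\colon\widetilde H\to S^m$ whose dilatations tend to one. Then, along a subsequence, suitable conjugates of $\rho_j$ converge to $\iota$.*

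*Proof.* Let $s_j$ be the largest number in $(0,1]$ such that $\varphi_j$ is injective on every open ball of radius $s_j$. It exists because $\varphi_j$ is an equivariant local diffeomorphism and $H$ is compact.

Suppose that $s_j\to0$ along a subsequence. Choose $y_j$ such that $\varphi_j$ is not injective on $B(y_j,2s_j)$, and put

$$\hat\varphi_j(x)=\varphi_j\big(\exp_{y_j}(s_jx)\big),\qquad x\in\mathbb R^m.$$

On each compact set, the dilatations of these maps tend to one, and the maps are eventually injective on balls of radius $1/2$. By Lemma 3.1, they converge, after normalization and along a subsequence, to a Möbius map. However, $\hat\varphi_j$ identifies two points of $B(0,2)$, and these are at distance at least $1/2$. This contradicts the injectivity of the limit.

Thus $\inf s_j>0$, and Lemma 3.1 applies to $\varphi_j$ in the ball model of $\widetilde H$. We may arrange that $T_j\varphi_j\to\varphi_0$. For $\gamma\in\Pi$ we have

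$$\big(T_j\rho_j(\gamma)T_j^{-1}\big)\circ T_j\varphi_j=T_j\varphi_j\circ\gamma.$$

The Möbius group acts properly on triples of distinct points, so the sequence $T_j\rho_j(\gamma)T_j^{-1}$ is bounded. Each of its limits agrees with $\iota(\gamma)$ on a hemisphere, and therefore equals $\iota(\gamma)$. ∎

## 4. Removing a sheet

### 4.1. Sheets of large volume

**Proposition 4.1.** *There exists $w_0=w_0(H,V)$ with the following property. Suppose that $H$ has a collar of width $w_0$ in $M$. Let $N$ be a closed oriented hyperbolic $n$-manifold, and let $f\colon C\to N$ satisfy $f_+=f_-$ on $V'$. If the map $F$ of Proposition 2.3 satisfies*

$$\int_C\mathrm{Jac}\,F\geq\mathrm{vol}(M),$$

*then $f_+$ and $f_-$ are homotopic relative to $V'$.*

*Proof.* Suppose that there is a sequence of counterexamples with collar widths $w\to\infty$. The manifolds $M,N$ and the map $f$ vary, while $(H,V)$ is fixed. We suppress the index, and pass to subsequences freely. Write $N=\mathbb H^n/\Lambda$.

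Fix a component $Z_0\subset\widetilde H$ of the preimage of $V'$. Choose lifts $\tilde f_\pm\colon\widetilde H\to\mathbb H^n$ which agree on $Z_0$, and let $\rho_\pm\colon\Pi\to\Lambda$ be their holonomies. Then

$$\rho_+=\rho_-\quad\text{on }\Pi_{Z_0}.\tag{7}$$

*Step 1: each collar contains an almost isometric shell.* By the hypothesis and Proposition 2.3,

$$\int_{C\setminus U}(1-\mathrm{Jac}\,F)\leq\int_U(\mathrm{Jac}\,F-1)\leq K\,\mathrm{vol}(U).$$

The right side is constant along the sequence, and the first integrand is non-negative.

The collar of $H_+$ contains $\lfloor(w-1)/2\rfloor$ disjoint shells $H\times(2k-1,2k+1)$, $k\geq1$. Hence we can choose $R\geq2$, varying along the sequence, such that

$$\int_{H\times(R-1,R+1)}(1-\mathrm{Jac}\,F)\to0.$$

Fix $r\leq r_n$ smaller than the injectivity radius of $H$. Balls of radius $r$ centred on $\widetilde H\times\{R\}$ project injectively into this shell. By Lemma 2.2, near each point of $\widetilde H\times\{R\}$ the lift $\widetilde F$ is $C^2$-close to an isometry, with an error which tends to zero uniformly.

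*Step 2: suitable conjugates of $\rho_+$ and of $\rho_-$ converge to $\iota$.* We use a version of Epstein's hyperbolic Gauss map [Ep]. Let $\varphi(y)\in S^m$ be the endpoint of the ray which starts at $\widetilde F(y,R)$ in the direction $d\widetilde F(\partial_t)$. This defines a $\rho_+$-equivariant map $\varphi\colon\widetilde H\to S^m$.

If $\widetilde F$ were an isometry, $\varphi$ would be $\varphi_0$ followed by a Möbius transformation. Measure its differential at $y$ using the induced metric on the level $R$ and the visual metric based at $\widetilde F(y,R)$. It would then be a similarity of ratio $(1+\tanh R)/2\in[1/2,1]$.

In general, $d\varphi(y)$ depends continuously on $\tanh R$ and on the $2$-jet of $\widetilde F$ at $(y,R)$. The two metrics just used are conformal to those of $\widetilde H$ and $S^m$. By Step 1, $\varphi$ is therefore eventually a local diffeomorphism, and its dilatation tends to one. Proposition 3.2 gives the claim for $\rho_+$. The same argument in the collar of $H_-$ gives it for $\rho_-$.

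*Step 3: the same conjugation works for both.* Conjugate $\Lambda$ so that $\rho_+\to\iota$. There are isometries $S$ such that $S\rho_-S^{-1}\to\iota$. By (7), both $\rho_+$ and $S\rho_+S^{-1}$ converge to $\iota$ on the non-elementary group $\Pi_{Z_0}$.

The attracting fixed point of a loxodromic isometry depends continuously on the isometry. Hence $S$ stays bounded, and every limit of $S$ fixes the attracting fixed points of all non-trivial elements of $\iota(\Pi_{Z_0})$. These points are dense in $\partial_\infty Z_0$. By Lemma 1.3, the limit is the identity or the reflection in $\widetilde H$. Both commute with $\iota(\Pi)$, so $\rho_-\to\iota$ as well.

*Step 4: eventually $\rho_+=\rho_-$.* Choose $a,b\in\Pi$ such that $\iota(a)$ and $\iota(b)$ have distinct axes. For $\gamma\in\Pi$, put $\delta=\rho_+(\gamma)^{-1}\rho_-(\gamma)$. The three elements

$$\delta,\qquad\rho_+(a)\,\delta\,\rho_+(a)^{-1},\qquad\rho_+(b)\,\delta\,\rho_+(b)^{-1}$$

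tend to the identity, and they lie in the torsion-free cocompact lattice $\Lambda$. By the Margulis lemma, they eventually generate a cyclic group.

If $\delta\neq1$, its axis is then preserved by both $\rho_+(a)$ and $\rho_+(b)$. This is impossible far along the sequence, since these are loxodromic elements with distinct axes. So eventually $\delta=1$. Applying this to a finite generating set of $\Pi$ gives $\rho_+=\rho_-=:\rho$.

*Step 5: the homotopy.* Let $Z$ be any component of the preimage of $V'$. On $Z$, the maps $\tilde f_\pm$ lift the same map, so $\tilde f_-=g_Z\tilde f_+$ for some $g_Z\in\Lambda$. Both lifts are $\rho$-equivariant, and therefore $g_Z$ centralizes $\rho(\Pi_Z)$.

There are finitely many $\Pi$-orbits of such components, and $\rho\to\iota$. Hence all the groups $\rho(\Pi_Z)$ are eventually non-elementary, which forces $g_Z=1$. The geodesic homotopy from $\tilde f_+$ to $\tilde f_-$ is thus equivariant, and it is constant on the preimage of $V'$. It descends to a homotopy relative to $V'$, a contradiction. ∎

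### 4.2. Proof of Theorem 1

Take $w_0$ from Proposition 4.1, and orient $N$ so that $\deg f\geq0$. We argue by induction on $d$. The case $d=1$ is (1), together with its equality statement.

Let $d\geq2$, and suppose that $\deg f\cdot\mathrm{vol}(N)\geq d\cdot\mathrm{vol}(M)$. By (6), some sheet satisfies $\int_{C_i}\mathrm{Jac}\,F\geq\mathrm{vol}(M)$. This sheet is removable by Proposition 4.1. Lemma 1.2 and the inductive hypothesis give

$$\deg f\cdot\mathrm{vol}(N)=(\deg f'+\deg f'')\,\mathrm{vol}(N)\leq(d-1)\,\mathrm{vol}(M)+\mathrm{vol}(M).$$

This proves the inequality.

If equality holds, then it holds for both $f'$ and $f''$. Hence $f'\simeq q'\circ\pi_{d-1}$ and $f''\simeq q$, where $q,q'\colon M\to N$ are orientation-preserving Riemannian coverings. We may take both homotopies to be geodesic.

The maps $f'$ and $f''$ agree on the copy of $V$ along which the sheet was removed. Lift both homotopies, starting from a common lift of this restriction, over a component $Z$ of the preimage of $V$. They end at lifts $\tilde q,\tilde q'\in\mathrm{Isom}^+(\mathbb H^n)$ which are at bounded distance on $Z$. Lemma 1.3 gives $\tilde q=\tilde q'$.

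Thus $q=q'$, and the two homotopies agree on $V$. They glue to a homotopy from $f$ to $q\circ\pi_d$. Conversely, every map of this form gives equality. ∎

## 5. Applications to mapping degrees

### 5.1. Proof of Corollaries 2 and 4

Given $f\colon M_d\to M_e$, apply Theorem 1 to $\pi_e\circ f\colon M_d\to M$. This gives $e\,|\deg f|\leq d$. In particular, every map $M_d\to M_e$ has degree zero when $d<e$, and Corollary 2 follows.

Suppose now that $h\colon M_d\to N$ is a homotopy equivalence, with $N$ closed and hyperbolic. Composing a homotopy inverse of $h$ with $\pi_d$ gives a map $N\to M$ of degree $\pm d$. By (1), we have $\mathrm{vol}(N)\geq d\cdot\mathrm{vol}(M)$.

Therefore $h$ gives equality in Theorem 1, and it factors through $\pi_d$ up to homotopy. Its degree $\pm 1$ is then divisible by $d$, so $d=1$. This proves Corollary 4. ∎

### 5.2. Proof of Theorem 3

By Corollary 2, it suffices to realize every integer $k$ with $|k|\leq d/e$.

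Let $V''$ be the closure of $\partial W\setminus V$. The manifold $M_d$ is a cyclic union of copies $W_j$ of $W$, $j\in\mathbb Z/2d$. The copy $W_j$ is glued to $W_{j+1}$ along $V''$ when $j$ is even, and along $V$ when $j$ is odd. The orientations of these copies alternate. The same description applies to $M_e$.

For $0\leq k\leq d/e$, define $c\colon\{0,\dots,2d\}\to\mathbb Z/2e$ by

$$c(j)=\begin{cases}j & \text{if } j\leq2ek,\\ 0&\text{if } j\geq2ek.\end{cases}$$

Map $W_j\subset M_d$ to $W_{c(j)}\subset M_e$ by the identity of $W$. Two consecutive copies are sent either to the same copy, or to copies glued along the same face. Hence the resulting map is continuous.

An interior point of $W_1\subset M_e$ has exactly $k$ preimages. All of them lie in copies of odd index, so the degree is $k$.

Finally, $W_j\mapsto W_{1-j}$ defines an orientation-reversing involution of $M_e$. Composing with it gives degree $-k$. ∎

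### 5.3. Existence of wide manifolds

Let $\Gamma$ be a torsion-free, orientation-preserving subgroup of finite index in the group of units of the form

$$-\sqrt2\,x_0^2+x_1^2+\dots+x_n^2$$

over $\mathbb Z[\sqrt2]$, acting on $\mathbb H^n$. This lattice is cocompact, and its geometrically finite subgroups are separable [BHW]. The stabilizers of $\{x_n=0\}$ and of $\{x_{n-1}=x_n=0\}$ act cocompactly on these subspaces.

By separability, the quotient of the first subspace has an orientable finite cover containing an embedded two-sided totally geodesic hypersurface. After passing to the double cover dual to this hypersurface, if necessary, we obtain a decomposition $H=V\cup V'$ of the required type.

For every $w$, separability of $\pi_1(H)$ allows us to embed the compact subset $H\times[-w,w]$ of $\mathbb H^n/\pi_1(H)$ in a finite cover $M$ of $\mathbb H^n/\Gamma$. For $w\geq w_0(H,V)$, this cover is wide. Cutting it along $H$ and doubling a component gives a wide manifold to which Theorem 3 applies.

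## References

[BCG] G. Besson, G. Courtois, S. Gallot, *Entropies et rigidités des espaces localement symétriques de courbure strictement négative*, Geom. Funct. Anal. **5** (1995), 731–799.

[BHW] N. Bergeron, F. Haglund, D. T. Wise, *Hyperplane sections in arithmetic hyperbolic manifolds*, J. London Math. Soc. **83** (2011), 431–448.

[Ep] C. L. Epstein, *The hyperbolic Gauss map and quasiconformal reflections*, J. Reine Angew. Math. **372** (1986), 96–135.

[FP] J. Fine, B. Premoselli, *Examples of compact Einstein four-manifolds with negative curvature*, J. Amer. Math. Soc. **33** (2020), 991–1038.

[Ge] F. W. Gehring, *Rings and quasiconformal mappings in space*, Trans. Amer. Math. Soc. **103** (1962), 353–393.

[Gr] M. Gromov, *Volume and bounded cohomology*, Publ. Math. Inst. Hautes Études Sci. **56** (1982), 5–99.

[GT] M. Gromov, W. Thurston, *Pinching constants for hyperbolic manifolds*, Invent. Math. **89** (1987), 1–12.

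[HJ] U. Hamenstädt, F. Jäckel, *Negatively curved Einstein metrics on Gromov–Thurston manifolds*, preprint, 2024.

[KS] S. P. Kerckhoff, P. A. Storm, *Local rigidity of hyperbolic manifolds with geodesic boundary*, J. Topol. **5** (2012), 757–784.

[St] P. A. Storm, *Hyperbolic convex cores and simplicial volume*, Duke Math. J. **140** (2007), 281–319.

[SV] A. Sisto, G. Viaggi, *Distinguishing Gromov–Thurston manifolds using algebraic Dehn fillings*, preprint.

[Th] W. P. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes, 1979.

[Va] J. Väisälä, *Lectures on $n$-dimensional quasiconformal mappings*, Lecture Notes in Mathematics 229, Springer, 1971.
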